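\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Op}{\operatorname{Op}_h}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ml}{\mathcal}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IT}{\mathbb{T}}

\begin{document}

\title[Quasimodes on $\IT^2$ and classical time averages]{Regularity of quasimodes on the torus via classical time averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorem of Maci\`a and Rivi\`ere on quasimodes of strongly perturbed Schr\"odinger operators on the two-dimensional torus: their limit measures are absolutely continuous, up to a superposition of closed geodesics that are critical for the averaged potential. One commutator identity shows that such a limit is an average of the limit distributions of fast classical trajectories, and these distributions are computed directly. No second microlocalization is needed, nor any measure on phase space.
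\end{abstract}

\maketitle

\section{Introduction}

A basic question about the high-frequency eigenfunctions of an elliptic operator is where their mass can accumulate. On the flat torus $\IT^2:=\IR^2/\IZ^2$, Zygmund's $L^4$ bound~\cite{Zy74} implies that, for normalized eigenfunctions $u$ of the Laplacian, all weak limits of the measures $|u|^2dx$ are absolutely continuous. These limits were described more precisely by Jakobson~\cite{Ja97}. This article is concerned with what remains of this regularity under a perturbation. Given $V\in\ml{C}^\infty(\IT^2;\IR)$, we consider quasimodes
\begin{equation}\label{e:quasimode}
\Big\|\hat P_\eps(\hbar)u_\hbar-\frac12u_\hbar\Big\|_{L^2}=o(\hbar\eps_\hbar),\qquad\|u_\hbar\|_{L^2}=1,\qquad\hbar\to0^+,
\end{equation}
of the operator
$$\hat P_\eps(\hbar):=-\frac{\hbar^2\Delta}{2}+\eps_\hbar^2V.$$

When $\eps_\hbar\le\hbar$, the limits are still absolutely continuous. This was proved by Anantharaman and Maci\`a~\cite{AM14}, following~\cite{Ma10}, by means of two-microlocal measures; see~\cite{AFM15,Wu12} for related results on other integrable systems. For larger perturbations, a construction of Wunsch presented in~\cite[Sect.~5.3]{AFM15} gives quasimodes that concentrate on a closed geodesic. Maci\`a and Rivi\`ere~\cite{MR18} identified the geodesics on which this may happen in the regime
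\begin{equation}\label{e:size}
\eps_\hbar>0,\qquad\eps_\hbar\longrightarrow0,\qquad\hbar\eps_\hbar^{-1}\longrightarrow0.
\end{equation}
They perform a second microlocalization along each rational direction, and then apply the analysis of measures invariant under two commuting flows that they had developed for Zoll manifolds~\cite{MR16}. Their two-microlocal method has since been adapted to magnetic operators by Morin and Rivi\`ere~\cite{MoR24} and by Lechaux~\cite{Le26}. We know of no other proof of their theorem, and our purpose is to give a simpler one.

The statement requires some notation. We write $m(\phi):=\int\phi\,dm$, and measures carry the weak-$*$ topology. The closed geodesics of $\IT^2$ are the sets
$$\gamma_{q,y}:=\{x\in\IT^2:\ q\cdot x=y \bmod 1\},$$
where $y\in\IR$ and $q\in\IZ^2$ is primitive (its coordinates are coprime). Let $\delta_\gamma$ be the uniform probability measure on a closed geodesic $\gamma$. With $q^\perp:=(-q_2,q_1)$, the average of a continuous function $\phi$ over $\gamma_{q,y}$ is
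\begin{equation}\label{e:average}
\phi_q(y):=\delta_{\gamma_{q,y}}(\phi)=\int_0^1\phi\Big(y\frac{q}{|q|^2}+sq^\perp\Big)ds.
\end{equation}
We call $\gamma_{q,y}$ \emph{critical} if $V_q'(y)=0$, and we denote by $\ml{N}_c(V)$ the closed convex hull of
$$\ml{G}:=\{\delta_\gamma:\ \gamma\text{ is a critical closed geodesic}\}.$$

\begin{theo}[Maci\`a--Rivi\`ere]\label{t:main}
Assume~\eqref{e:quasimode} and~\eqref{e:size}, and let $\nu$ be an accumulation point of the measures $|u_\hbar|^2dx$ as $\hbar\to0^+$. Then every closed geodesic $\gamma$ with $\nu(\gamma)\neq0$ is critical, and
$$\nu=f\,dx+\alpha\,\nu_{\operatorname{sing}}$$
for some nonnegative $f\in L^1(\IT^2)$, some $\alpha\in[0,1]$ and some $\nu_{\operatorname{sing}}\in\ml{N}_c(V)$.
\end{theo}

\begin{rema}
This contains Theorem~1.1 of~\cite{MR18}.\footnote{Statements of~\cite{MR18} are numbered as in the arXiv version of August 2017.} There, the condition ``$\gamma$ is critical'' is replaced in both conclusions by the weaker one $\gamma\subset\ml{C}(V)$, where $\ml{C}(V)$ is the union of the critical geodesics. Also, the factor $\alpha$ is not written there. It can be removed if the density is allowed to change sign. Indeed, each $V_q$ has a critical point $y_q$, and $\delta_{\gamma_{q,y_q}}\to dx$ as $|q|\to\infty$, because the Fourier coefficients of this measure vanish outside $\IZ q$. Hence $dx\in\ml{N}_c(V)$, and one can write $\nu=(f-1+\alpha)dx+\big(\alpha\nu_{\operatorname{sing}}+(1-\alpha)dx\big)$.
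\end{rema}

The idea of our proof is to keep $V$ in the classical dynamics instead of treating it as a perturbation. After division by $\eps_\hbar^2$, we are dealing with an ordinary semiclassical Schr\"odinger operator at an energy that tends to infinity. Over a unit time interval, its classical approximation is uniform in the energy. Thus the semiclassical limit can be taken first, and what is left is an elementary question about fast solutions of Newton's equation. Rational directions appear only at this last stage, where a given sequence of trajectories involves at most one of them.

\subsection*{Organization of the article}

Section~\ref{s:statements} states two propositions, one quantum and one classical. Section~\ref{s:deduction} deduces Theorem~\ref{t:main} from them and records its time-dependent version. The propositions are proved in Section~\ref{s:proofs}. The little symbolic calculus that we use is established in Appendix~\ref{a:calculus}. No result from the works cited above is used.

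\section{Quasimodes and fast classical trajectories}\label{s:statements}

\subsection{Set-up and notation}

Put
$$h:=\frac{\hbar}{\eps_\hbar},\qquad E:=\frac1{2\eps_\hbar^2},\qquad\hat H:=-\frac{h^2\Delta}2+V=\eps_\hbar^{-2}\hat P_\eps(\hbar).$$
Assumptions~\eqref{e:quasimode} and~\eqref{e:size} become
\begin{equation}\label{e:rescaled}
\|(\hat H-E)u_\hbar\|=o(h),\qquad\|u_\hbar\|=1,\qquad h\to0,\qquad E\to+\infty,
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm. For $(x,\xi)\in\IT^2\times\IR^2$, let $X_t(x,\xi)$ solve Newton's equation
$$\ddot X_t=-\nabla V(X_t),\qquad X_0=x,\qquad\dot X_0=\xi.$$
The distribution of this trajectory over one unit of time is the probability measure $m_{x,\xi}$ on $\IT^2$ given by
$$m_{x,\xi}(\phi):=\int_0^1\phi(X_t(x,\xi))\,dt.$$
Let $\ml{K}$ be the set of all limits of sequences $(m_{x_n,\xi_n})$ with $|\xi_n|\to\infty$, that is,
$$\ml{K}:=\bigcap_{R>0}\overline{\{m_{x,\xi}:\ x\in\IT^2,\ |\xi|\ge R\}}.$$
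It is a nonempty compact subset of the compact metrizable space of probability measures on $\IT^2$. Finally, we set $e_k(x):=e^{2i\pi k\cdot x}$ for $k\in\IZ^2$.

\subsection{The two main steps}

The first statement compares quasimodes with $\ml{K}$.

\begin{prop}[Reduction to classical trajectories]\label{p:quantum}
Let $\nu$ be as in Theorem~\ref{t:main}. Then
\begin{equation}\label{e:domination}
\nu(\phi)\le\max_{m\in\ml{K}}m(\phi)\qquad\text{for every }\phi\in\ml{C}^\infty(\IT^2;\IR).
\end{equation}
\end{prop}

The second one describes $\ml{K}$, and concerns only an ordinary differential equation.

\begin{prop}[Limits of fast trajectories]\label{p:classical}
Every $m\in\ml{K}$ either is absolutely continuous or belongs to $\ml{G}$.
\end{prop}

\subsection{Comparison with earlier arguments}

The proof in~\cite{MR18} passes to the Schr\"odinger evolution on long time scales, and decomposes a semiclassical measure according to rational directions. For each direction, a two-microlocal measure is constructed and split into a finite part and a part at infinity, each governed by its own theorem~\cite[Th.~2.5 and~2.6]{MR18}. The finite part is then disintegrated over Lagrangian tori, whose caustics are analyzed~\cite[App.~A]{MR18}. None of these objects is needed here. In exchange, we say nothing about the propagation of two-microlocal measures, which is of independent interest. We owe two things to~\cite{MR18} besides the statement: the effective parameter $\hbar/\eps_\hbar$, and the role of the one-dimensional motion in the averaged potential, which reappears in~\eqref{e:pendulum}.

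The tools that we combine are classical. Replacing a symbol by its time average modulo a commutator is the averaging method of Weinstein~\cite{We77}; finite-time averages were used for damped waves by Lebeau~\cite{Leb96} and Sj\"ostrand~\cite{Sj00}. The uniformity in the energy is that of Egorov's theorem for Hamiltonians of at most quadratic growth~\cite{BR02}. The closest relative of Proposition~\ref{p:quantum} that we know is in the work of Prouff~\cite{Pr23}. He studies observability for confining potentials on $\IR^d$ through averages, over a fixed time, along trajectories whose initial data go to infinity. The derivation of~\eqref{e:pendulum} is a simple case of averaging near a single resonance~\cite[Ch.~6]{AKN06}, and the convexity argument below is standard~\cite[Sect.~1]{Ph01}.

\section{From Propositions~\ref{p:quantum} and~\ref{p:classical} to Theorem~\ref{t:main}}\label{s:deduction}

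\subsection{Proof of Theorem~\ref{t:main}}\label{ss:deduction}

Consider the measures $\int_{\ml{K}}m\,\sigma(dm)$, where $\sigma$ runs over the Borel probability measures on $\ml{K}$. They form a convex set containing $\ml{K}$. This set is compact, since it is a continuous image of the compact set of all such $\sigma$. If $\nu$ were not in it, the Hahn--Banach theorem would give a real continuous function $\phi$, which we may take smooth by density, with $\nu(\phi)>\max_{m\in\ml{K}}m(\phi)$. This contradicts~\eqref{e:domination}. Hence, for some $\sigma$,
\begin{equation}\label{e:barycenter}
\nu=\int_{\ml{K}\setminus\ml{G}}m\,\sigma(dm)+\int_{\ml{K}\cap\ml{G}}m\,\sigma(dm).
\end{equation}
Here $\ml{G}$ is a Borel set, being the union over $q$ of the compact sets $\{\delta_{\gamma_{q,y}}:y\in[0,1],\ V_q'(y)=0\}$. By the monotone class theorem, \eqref{e:barycenter} can be evaluated on any Borel subset of $\IT^2$.

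By Proposition~\ref{p:classical}, the first term vanishes on Lebesgue null sets, so it equals $f\,dx$ with $0\le f\in L^1(\IT^2)$. The second term is $\alpha:=\sigma(\ml{K}\cap\ml{G})$ times an average of elements of $\ml{G}$, and such an average lies in $\ml{N}_c(V)$. Finally, two distinct closed geodesics meet in a finite set. If $\gamma$ is not critical, we therefore have $m(\gamma)=0$ for every $m\in\ml{G}$, and so $\nu(\gamma)=0$.\qed

\subsection{Time-dependent solutions}

This argument applies to any probability measure satisfying~\eqref{e:domination}. For this reason, it also gives the time-dependent version~\cite[Th.~3.1]{MR18} of the theorem.\footnote{The condition on the time scale is printed there as $\tau_\hbar\eps_\hbar^{-1}\to+\infty$. The one used in its proof, through part~(3) of~\cite[Th.~2.5]{MR18}, is $\tau_\hbar\eps_\hbar\to+\infty$.}

\begin{theo}[Maci\`a--Rivi\`ere]\label{t:time}
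Assume~\eqref{e:size} and $\tau_\hbar\eps_\hbar\to+\infty$. Let $(u_\hbar)$ be any normalized sequence in $L^2(\IT^2)$ such that
\begin{equation}\label{e:frequency}
\lim_{\delta\to0^+}\limsup_{\hbar\to0^+}\big\|\mathbf 1_{[0,\delta]}(-\hbar^2\Delta)u_\hbar\big\|=0,
\end{equation}
and set $w_\hbar(t):=e^{-it\tau_\hbar\hat P_\eps(\hbar)/\hbar}u_\hbar$. Suppose that $|w_\hbar(t,x)|^2dx\,dt$ converges to $\nu(t,dx)\,dt$ against $\ml{C}_c(\IR\times\IT^2)$. Then, for almost every $t$, the probability measure $\nu(t)$ satisfies the conclusions of Theorem~\ref{t:main}.
\end{theo}

It is enough to check~\eqref{e:domination} for almost every $\nu(t)$. We do so in paragraph~\ref{ss:time}, which is not needed for Theorem~\ref{t:main}.

\section{Proof of the two propositions}\label{s:proofs}

\subsection{Proof of Proposition~\ref{p:quantum}}

Let $S$ be the space of smooth functions on $\IT^2\times\IR^2$ that are bounded together with all their derivatives. The flow $(x,\xi)\mapsto(X_t,\dot X_t)$ is generated by the vector field
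$$L:=\xi\cdot\partial_x-\nabla V(x)\cdot\partial_\xi,$$
whose coefficients have bounded derivatives of every order $\ge1$. By Gronwall's lemma and induction on the order, each derivative of order $\ge1$ of the flow with respect to $(x,\xi)$ is bounded on $[0,1]\times\IT^2\times\IR^2$. Hence, given $\phi\in\ml{C}^\infty(\IT^2;\IR)$, the functions
$$a:=\int_0^1\phi\circ X_t\,dt\qquad\text{and}\qquad b:=\int_0^1(1-t)\,\phi\circ X_t\,dt$$
belong to $S$. Since $L(\phi\circ X_t)=\partial_t(\phi\circ X_t)$, an integration by parts gives $Lb=a-\phi$.

Fix $M>\max_{m\in\ml{K}}m(\phi)$. As $a(x,\xi)=m_{x,\xi}(\phi)$, compactness and the definition of $\ml{K}$ give
$$\limsup_{|\xi|\to\infty}\ \sup_{x\in\IT^2}a(x,\xi)<M.$$
We can thus choose $0\le\chi\in\ml{C}^\infty_c(\IR^2)$ such that $M+\chi(\xi)-a(x,\xi)$ is bounded below by a positive constant. Its square root $c$ belongs to $S$, and
$$\phi=M+\chi-c^2-Lb.$$
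None of these functions depends on $h$. Quantizing this equality with Lemma~\ref{l:calculus}, we get
\begin{equation}\label{e:key}
\phi=M+\chi(hD)-\Op(c)^*\Op(c)-\frac ih\big[\hat H,\Op(b)\big]+\ml{O}_{L^2\to L^2}(h).
\end{equation}

We now take the expectation of~\eqref{e:key} in the state $u=u_\hbar$ and use~\eqref{e:rescaled}. The term involving $c$ contributes $-\|\Op(c)u\|^2\le0$. The commutator contributes $o(1)$, because
$$\big\la u,[\hat H,\Op(b)]u\big\ra=\big\la(\hat H-E)u,\Op(b)u\big\ra-\big\la u,\Op(b)(\hat H-E)u\big\ra=o(h).$$
Lastly, $\|(-h^2\Delta/2-E)u\|\le\|V\|_\infty+o(h)$, while $\big||\xi|^2/2-E\big|\ge E/2$ on the support of $\chi$ for large $E$. Thus $\|\chi(hD)u\|=\ml{O}(E^{-1})$. Altogether,
$$\int_{\IT^2}\phi\,|u_\hbar|^2dx\le M+o(1).$$
So $\nu(\phi)\le M$, and~\eqref{e:domination} follows by letting $M$ decrease to $\max_{m\in\ml{K}}m(\phi)$.\qed

\subsection{Proof of Proposition~\ref{p:classical}}

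Let $m=\lim m_{x_n,\xi_n}$ with $|\xi_n|\to\infty$. Lift the corresponding trajectories to curves $z_n:[0,1]\to\IR^2$ starting in $[0,1]^2$. Newton's equation gives $|\dot z_n-\xi_n|\le\|\nabla V\|_\infty$. Integrating $\frac{d}{ds}e_k(z_n)=2i\pi(k\cdot\dot z_n)e_k(z_n)$, we deduce that
\begin{equation}\label{e:oscillation}
|k\cdot\xi_n|\,\Big|\int_0^te_k(z_n(s))\,ds\Big|\le1+|k|\,\|\nabla V\|_\infty,\qquad k\in\IZ^2,\quad t\in[0,1].
\end{equation}
If $|k\cdot\xi_n|\to\infty$ for every $k\ne0$, this shows that $m=dx$.

Otherwise, after passing to a subsequence, $q\cdot\xi_n$ is bounded for some primitive $q$. Any $k\in\IZ^2\setminus\IZ q$ forms with $q$ a basis of $\IR^2$, so $|k\cdot\xi_n|\to\infty$ for all such $k$. The functions $y_n:=q\cdot z_n$ are bounded in $\ml{C}^2([0,1])$. By the Arzel\`a--Ascoli theorem, we may assume that they converge in $\ml{C}^1([0,1])$ to a function $y$. We claim that
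\begin{equation}\label{e:averaging}
\int_0^t\phi(z_n(s))\,ds\longrightarrow\int_0^t\phi_q(y(s))\,ds,\qquad\phi\in\ml{C}(\IT^2),\quad t\in[0,1].
\end{equation}
By density, it suffices to take $\phi=e_k$. If $k=jq$ with $j\in\IZ$, the two integrands are $e^{2i\pi jy_n}$ and $e^{2i\pi jy}$. If $k\notin\IZ q$, then $\phi_q=0$, and the left-hand side tends to $0$ by~\eqref{e:oscillation}. This proves the claim.

We use~\eqref{e:averaging} twice. With $t=1$, it identifies $m$:
\begin{equation}\label{e:limit}
m(\phi)=\int_0^1\phi_q(y(s))\,ds.
\end{equation}
With $\phi=q\cdot\nabla V$, for which $\phi_q=|q|^2V_q'$ by~\eqref{e:average}, it allows us to pass to the limit in $\dot y_n(t)=\dot y_n(0)-\int_0^tq\cdot\nabla V(z_n(s))\,ds$. We obtain
\begin{equation}\label{e:pendulum}
\ddot y=-|q|^2V_q'(y).
\end{equation}

If $y$ is constant, then $m=\delta_{\gamma_{q,y}}$ by~\eqref{e:limit} and $V_q'(y)=0$ by~\eqref{e:pendulum}, so $m\in\ml{G}$.

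If $y$ is not constant, then $\dot y$ and $\ddot y$ have no common zero, by uniqueness for~\eqref{e:pendulum}. Thus $\dot y$ has finitely many zeros in $[0,1]$, and $y$ is a diffeomorphism on each of the remaining intervals. The image of the measure $ds$ under $y\bmod1$ therefore has a density $g\in L^1(\IR/\IZ)$. By~\eqref{e:limit} and Fubini's theorem,
$$m(\phi)=\int_0^1\phi_q(r)g(r)\,dr=\int_{\IT^2}\phi(x)\,g(q\cdot x)\,dx,$$
so $m$ is absolutely continuous.\qed

\subsection{Proof of Theorem~\ref{t:time}}\label{ss:time}

Let $0\le\theta\in\ml{C}^1_c(\IR)$. We take the expectation of~\eqref{e:key} in the state $w_\hbar(t)=e^{-it\tau_\hbar\eps_\hbar\hat H/h}u_\hbar$ and integrate against $\theta$. Since
$$\Big\la w_\hbar,\frac ih[\hat H,\Op(b)]w_\hbar\Big\ra=\frac1{\tau_\hbar\eps_\hbar}\frac d{dt}\big\la w_\hbar,\Op(b)w_\hbar\big\ra,$$
the commutator contributes $\ml{O}((\tau_\hbar\eps_\hbar)^{-1})$ after an integration by parts. Next, set $\hat H_0:=\hat H-V$. The operators $\chi(hD)(\hat H+i)$ and $(\hat H+i)^{-1}(\hat H_0+i)$ are bounded uniformly in $h$. Hence, for all $t$,
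$$\|\chi(hD)w_\hbar(t)\|\le C\|(\hat H+i)^{-1}w_\hbar(t)\|=C\|(\hat H+i)^{-1}u_\hbar\|\le C'\|(\hat H_0+i)^{-1}u_\hbar\|.$$
For every $\delta>0$, the last norm is at most $\|\mathbf 1_{[0,\delta]}(-\hbar^2\Delta)u_\hbar\|+2\eps_\hbar^2/\delta$, so it tends to $0$ by~\eqref{e:frequency}. We conclude that $\int\theta(t)\nu(t)(\phi)\,dt\le M\int\theta(t)\,dt$. As $\theta$ and $M$ are arbitrary, $\nu(t)(\phi)\le\max_{m\in\ml{K}}m(\phi)$ for almost every $t$. Letting $\phi$ run over a countable set that is dense for the uniform norm, we obtain~\eqref{e:domination} for almost every $\nu(t)$, and paragraph~\ref{ss:deduction} applies.\qed

\appendix

\section{Semiclassical calculus on the torus}\label{a:calculus}

The facts below are standard (see~\cite[Ch.~4 and~5]{Zw12}), and we prove them for completeness. For a bounded function $g$ on $\IR^2$, let $g(hD)$ be the Fourier multiplier $e_n\mapsto g(2\pi hn)e_n$. Its norm on $L^2(\IT^2)$ is at most $\|g\|_\infty$. Viewing $e_l$ as a multiplication operator, we have
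\begin{equation}\label{e:shift}
g(hD)\,e_l=e_l\,g(hD+2\pi hl).
\end{equation}
Write $a\in S$ as $a(x,\xi)=\sum_ke_k(x)\hat a_k(\xi)$. The sup norms of $\hat a_k$ and of each of its derivatives decay faster than any power of $|k|$. Hence
$$\Op(a):=\sum_{k\in\IZ^2}e_k\,\hat a_k(hD)$$
is bounded on $L^2(\IT^2)$, uniformly in $h$. It maps $e_n$ to $a(\cdot,2\pi hn)e_n$. In particular, $\Op(\phi(x))$ is the multiplication by $\phi$, and $\Op(\chi(\xi))=\chi(hD)$.

\begin{lemm}\label{l:calculus}
Let $b,c\in S$. Then $\Op(b)$ preserves the domain of $\Delta$ and, in operator norm,
$$\Op(c)^*\Op(c)=\Op(|c|^2)+\ml{O}(h),\qquad\frac ih\big[\hat H,\Op(b)\big]=\Op(Lb)+\ml{O}(h).$$
\end{lemm}

\begin{proof}
By~\eqref{e:shift},
$$\Op(c)^*\Op(c)=\sum_{k,l}e_{l-k}\,\overline{\hat c_k}\big(hD+2\pi h(l-k)\big)\,\hat c_l(hD).$$
Deleting the shift $2\pi h(l-k)$ turns this sum into $\Op(|c|^2)$, with an error of norm at most $2\pi h\sum_{k,l}|l-k|\,\|\nabla\hat c_k\|_\infty\|\hat c_l\|_\infty=\ml{O}(h)$.

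Next, applying both sides to $e_n$ and using the Leibniz rule, one checks that
$$\frac ih\Big[-\frac{h^2\Delta}2,\Op(b)\Big]=\Op(\xi\cdot\partial_xb)-\frac{ih}2\Op(\Delta_xb).$$
The right-hand side is bounded, so $\Op(b)$ preserves the domain of $\Delta$. Finally, by~\eqref{e:shift} and Taylor's formula,
\begin{align*}
\frac ih\big[V,\Op(b)\big]&=\frac ih\sum_{k,l}\hat V_l\,e_{k+l}\big(\hat b_k(hD)-\hat b_k(hD+2\pi hl)\big)\\
&=-\sum_{k,l}2i\pi\hat V_l\,e_{k+l}\,(l\cdot\nabla\hat b_k)(hD)+\ml{O}\Big(h\sum_{k,l}|l|^2|\hat V_l|\,\|\nabla^2\hat b_k\|_\infty\Big),
\end{align*}
which is $-\Op(\nabla V\cdot\partial_\xi b)+\ml{O}(h)$.
\end{proof}

\end{document}
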